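\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\av}[1]{[\![\,#1\,]\!]}

\begin{document}

\title{\bf DIRECTED PERCOLATION WITH A WALL:\\ SURFACE EXPONENTS TO TWO LOOPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the critical behavior of directed percolation (DP) next to a wall in
$d=4-\ep$ spatial dimensions. The ordinary and special transitions are
described by three independent surface exponents, previously known to first
order in $\ep$. We obtain all three to second order and in closed form. The
method is to solve the static Dyson equation in the half space by powers of
the distance from the wall. In contrast to the bulk, the two-loop coefficients
contain complete elliptic integrals and, at the ordinary transition, the
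Mahler measure of an elliptic curve of conductor 24. For the ordinary
transition, the new terms move the exponents towards the published series and
Monte-Carlo values in both $d=1$ and $d=2$.
\end{abstract}

\section{Introduction}

A wall changes the singular behavior of a critical system over distances
comparable to the correlation length, and it brings in exponents that the bulk
does not have \cite{diehl}. For the equilibrium $n$-vector model, these surface
exponents were expanded to second order in $\ep$ more than forty years
ago \cite{dd}. Away from equilibrium much less is known, even for directed
percolation (DP), the basic universality class of transitions into an absorbing
state \cite{haye}.

Boundary effects in DP have been reviewed by Fr\"ojdh, Howard and
Lauritsen \cite{review}. The ordinary transition has one independent surface
exponent, the density exponent $\beta_1^{\rm O}$. It has been estimated from
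series in $d=1$ \cite{essam,jensen} and from simulations in
$d=2$ \cite{lauritsen,edge}. The special transition has two, a density exponent
$\beta_1^{\rm Sp}$ and a crossover exponent $\phi_1$. Janssen, Schaub and
Schmittmann \cite{jss} constructed the field theory in 1988 and found all three
to one loop (see also Ref.~\cite{hfl}). To our knowledge this has remained the
highest order available, although the bulk exponents are known analytically to
two loops \cite{janssen} and numerically to three \cite{three}.

In this paper we supply the next order:
\begin{align}
\beta_1^{\rm O}&=\tfrac32-\tfrac{7}{48}\ep-0.018384\,\ep^2+O(\ep^3),\nonumber\\
\beta_1^{\rm Sp}&=1-\tfrac14\ep+0.025413\,\ep^2+O(\ep^3),\label{main}\\
\phi_1&=\tfrac12-\tfrac1{16}\ep+0.267459\,\ep^2+O(\ep^3).\nonumber
\end{align}
The exact coefficients are given by Eqs.~(\ref{final}) and (\ref{consts}).
These are results of renormalized perturbation theory. We take from earlier
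work the renormalizability of the model, its scaling forms, the bulk exponents,
and two identities between Mahler measures \cite{lr}. Our method uses the
boundary operator expansion of Diehl and Dietrich \cite{diehl,dd}. The idea of
reading surface exponents from power-law solutions of an equation of motion
also comes from equilibrium work \cite{eom}.

Section~\ref{model} defines the model. In Section~\ref{scaling} we relate the
surface exponents to static profiles. Section~\ref{ft} expands these profiles
to two loops and reduces the problem to two finite integrals, which are
evaluated in Section~\ref{exact}. Section~\ref{values} contains the exponents,
several checks, and a comparison with numerical work. We close with a summary
in Section~\ref{summary}.

\section{DP with a Wall}\label{model}

Let $x>0$ be the distance from the wall. With the diffusion constant set to
one, the action is \cite{cs,jss}
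\begin{equation}
S=\int d^dx\,dt\,\Big(\bar\phi(\partial_t-\nabla^2+\Delta)\phi
+\frac u2(\bar\phi\phi^2-\bar\phi^2\phi)\Big)
+\int d^{d-1}x\,dt\;\Delta_s\bar\phi_s\phi_s .
\end{equation}
We use dimensional regularization, so that the bulk is critical at $\Delta=0$.
The special transition lies at $\Delta_s=0$ and the ordinary transition at
$\Delta_s=\infty$. We label them by $\sigma=+1$ and $\sigma=-1$, respectively.
The free propagator is a heat kernel along the wall multiplied by
\begin{equation}
G_t(x,x')=G^0_t(x-x')+\sigma G^0_t(x+x'),\qquad
G^0_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}.
\end{equation}

In the active phase the density vanishes as $|\Delta|^\beta$ in the bulk and as
$|\Delta|^{\beta_1}$ at the wall. Near the special transition, $\Delta_s$ enters
through $\Delta_s/|\Delta|^{\phi_1}$. The bulk correlation exponents and the
cluster mass exponent $\gamma$ obey $\nu_\parallel+d\nu_\perp=2\beta+\gamma$.
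With $L=\ln(4/3)$, the bulk values to order $\ep^2$ are \cite{janssen}
\begin{align}
\beta&=1-\frac\ep6+\frac{11-106L}{1728}\ep^2,&
\nu_\perp&=\frac12+\frac\ep{16}+\frac{107-34L}{4608}\ep^2,\nonumber\\
\nu_\parallel&=1+\frac\ep{12}+\frac{109-110L}{3456}\ep^2,&
\zeta&\equiv\frac\gamma{\nu_\perp}-2=\frac\ep{12}+\frac{526L-17}{3456}\ep^2 .
\label{bulk}
\end{align}
The exponent $\zeta$ will serve as our expansion parameter. It governs the
critical static susceptibility of the bulk, $\chi(k)\sim k^{-2-\zeta}$.

\section{Scaling Theory}\label{scaling}

Let $\Sigma(x,x')$ be the critical self-energy at zero frequency and zero
momentum along the wall. It is symmetric by time reversal. Away from its source,
a static response obeys the Dyson equation
\begin{equation}
-\psi''(x)=\int_0^\infty dx'\,\Sigma(x,x')\,\psi(x').\label{dyson}
\end{equation}

\subsection{Ordinary transition}

Let $\psi_0(x)$ be the activity at depth $x$ produced by a seed at the wall,
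integrated over time and along the wall. The seed is represented by
$\partial_x\bar\phi|_s$, so that $\psi_0=1$ at tree level. At criticality the
density of such a cluster has scaling dimension
$(\beta+\beta_1^{\rm O})/\nu_\perp$ \cite{edge,review}. The integrations supply
the power $d-1+\nu_\parallel/\nu_\perp$, and hyperscaling then gives
\begin{equation}
\psi_0\sim x^{b_-},\qquad b_-=1+\zeta-\frac{\beta_1^{\rm O}-\beta}{\nu_\perp}.
\label{bminus}
\end{equation}

\subsection{Special transition}

Here we use the boundary operator expansion $\phi(x)\simeq\psi(x)\phi_s$. Its
coefficient scales as $x^{(\beta_1^{\rm Sp}-\beta)/\nu_\perp}$ times a regular
function of $\Delta_sx^{\phi_1/\nu_\perp}$. Writing
$\psi=\psi_0+\Delta_s\psi_1+\dots$, we have
\begin{equation}
\psi_0\sim x^{b_+},\quad \psi_1\sim x^{b_c},\qquad
b_+=\frac{\beta_1^{\rm Sp}-\beta}{\nu_\perp},\quad
b_c=b_++\frac{\phi_1}{\nu_\perp}.\label{bplus}
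\end{equation}
At tree level the boundary condition gives $\psi_0=1$ and $\psi_1=x$.

The coefficient $\psi$ also solves Eq.~(\ref{dyson}). To see this, insert the
expansion into the Dyson equation of an infrared regularized response, and
compare the terms $x^{-2+O(\ep)}$ and $\Delta_sx^{-1+O(\ep)}$ as $x\to0$. Depths
$x'$ on the infrared scale contribute only terms $x^{O(\ep)}$ and do not enter
the comparison.

\subsection{Extraction of exponents}\label{extract}

The functions $\psi_0$, $\psi_1$ and $\chi$ are static and renormalize
multiplicatively. Their logarithmic derivatives therefore depend only on the
running coupling, and become the exponents at the fixed point. We denote these
effective exponents by $b_\sigma(x)$, $b_c(x)$ and $\zeta(k)$.

It is thus enough to compute them in the bare theory and to eliminate the bare
coupling at $k={\rm const}/x$. This gives $b_\sigma$ and $b_c$ as power series in
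$\zeta$, which must be free of poles in $\ep$. Changing the constant adds a
multiple of the beta function and has no effect at the fixed point. We use this
freedom to absorb factors $1+O(\ep)$ in the coupling.

\section{Field Theory}\label{ft}

Put $g=u^2\Gamma(1-\ep/2)/[4(4\pi)^{d/2}]$. By dimensional analysis, the
$j$-loop self-energy acts on powers as
\begin{equation}
\Sigma_j\,x^\rho=g^jS_j(\rho)\,x^{\rho-2+j\ep},\qquad
\partial_{\Delta_s}\Sigma_j\big|_{\Delta_s=0}\,x^\rho
=g^jS^c_j(\rho)\,x^{\rho-1+j\ep}.
\end{equation}
Equation~(\ref{dyson}) is then solved by
$\psi_0=1+c_1gx^\ep+c_2g^2x^{2\ep}+\dots$ and
$\psi_1=x(1+e_1gx^\ep+e_2g^2x^{2\ep}+\dots)$, where
\begin{gather}
\ep(1-\ep)c_1=S_1(0),\qquad 2\ep(1-2\ep)c_2=S_2(0)+c_1S_1(\ep),\label{rec0}\\
\begin{aligned}
-\ep(1+\ep)e_1&=S_1(1)+S_1^c(0),\\
-2\ep(1+2\ep)e_2&=S_2(1)+S_2^c(0)+e_1S_1(1+\ep)+c_1S_1^c(\ep).
\end{aligned}\label{rec1}
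\end{gather}
The effective exponent of $\psi_0$ is
\begin{equation}
b_\sigma(x)=\ep c_1\,gx^\ep+\ep(2c_2-c_1^2)\,g^2x^{2\ep}+\dots,\label{beff}
\end{equation}
and $b_c(x)-1$ is the same expression with $c_j\to e_j$. We need the one-loop
quantities through order $\ep$ and the two-loop quantities through order
$\ep^0$. The sign $\simeq$ means equality to this accuracy.

\subsection{One loop}

The one-loop self-energy is $-u^2/2$ times the square of the propagator.
Integration over time and along the wall gives
\begin{equation}
\Sigma_1=-\frac{g\,\Gamma(\frac{d-1}2)}{\sqrt\pi\,\Gamma(1-\frac\ep2)}
\Big[|x-x'|^{1-d}+(x+x')^{1-d}+2\sigma(x^2+x'^2)^{(1-d)/2}\Big].
\end{equation}
When applied to $x'^\rho$, the first two terms form a convolution of powers on
the whole line, and the third gives a beta integral. Hence
\begin{equation}
S_1(\rho)=-\frac{\Gamma(\frac{1+\rho}2)\Gamma(1-\frac{\rho+\ep}2)}
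{\sqrt\pi\,\Gamma(1-\frac\ep2)}
\left[\sigma+\frac{\sqrt\pi\,\Gamma(\frac\ep2-1)}
{\Gamma(-\frac\rho2)\Gamma(\frac{\rho+\ep-1}2)}\right].
\end{equation}
In particular, $S_1(0)=-\sigma$ and
\begin{align}
-S_1(\ep)&\simeq\sigma-\tfrac12+\ep\big[\tfrac34-(\sigma+\tfrac12)\ln2\big],
\nonumber\\
-S_1(1)&\simeq(1+\ep\ln2)\big(\sigma+\tfrac12+\tfrac\ep4\big),\label{S1}\\
-S_1(1+\ep)&\simeq\sigma+1+\ep\big[\tfrac32+(2\sigma+1)\ln2\big].\nonumber
\end{align}

\subsection{Two loops}\label{twoloop}

Number the four vertices in time order, and let $t_1,t_2,t_3$ be the intervals
between them. There are two graphs. Graph A has lines $14,12,23,23,34$ and
weight $u^4/2$. Graph B has lines $12,13,23,24,34$ and weight $u^4$.

For $S_2(0)$, vertex 4 is integrated with constant weight, which fuses its two
lines into one. Vertex 1 is then joined to vertices 2 and 3 by lines of
durations $a=t_1$ and $a'$. Vertices 2 and 3 are joined to each other by lines
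of durations $q=t_2$ and $r$. We define
\begin{equation}
p=a+a',\qquad U=pq+qr+rp,\qquad V=U+4aa',\qquad N=aa'qr .
\end{equation}
The remaining data are
\begin{equation}
\begin{array}{c|cccc}
 & a' & r & T & 4R\\ \hline
{\rm A} & t_1+t_2+2t_3 & t_2 & p+q/2 & T-q^2/(4T)\\
{\rm B} & t_1+t_2 & t_2+2t_3 & p+r & T-Tq^2/U
\end{array}\label{data}
\end{equation}
Here $T$ is a reference time used below. The quantity $R$ is the resistance
between vertices 1 and 4 when durations are read as resistances, so that the
bulk graph at momentum $k$ is $(4\pi)^{-d}U^{-d/2}e^{-Rk^2}$.

With vertex 1 at depth $x$, the wall multiplies the bulk graph at $k=0$ by
\begin{equation}
f(x)=4\pi\sqrt U\int_0^\infty\!\!\int_0^\infty dx_2\,dx_3\,
G_a(x,x_2)G_{a'}(x,x_3)G_q(x_2,x_3)G_r(x_2,x_3).
\end{equation}
The constant part $f(\infty)=1$ gives a scaleless integral. In the rest, we
trade the integral over the common scale of the times for one over $x$. Up to a
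factor $1+O(\ep^2)$,
\begin{equation}
S_2(0)=\av{m},\qquad
m=\frac2{\Gamma(1-\ep)}\int_0^\infty dx\,x^{1-2\ep}\,[f(x)-1],\label{mdef}
\end{equation}
where, for $F$ homogeneous of degree $1-\ep$,
\begin{equation}
\av F=\av F_{\rm A}+\av F_{\rm B}
=\Big(8\int_{\rm A}+16\int_{\rm B}\Big)\,d^3t\;
\delta(1-t_1-t_2-t_3)\,U^{-d/2}F .
\end{equation}
By homogeneity the constraint may be replaced by $q=1$.

A single loop whose lines have total duration $T$ has $f=1+\sigma e^{-x^2/T}$
and $m=\sigma T^{1-\ep}$. This value accounts for all poles of
Eq.~(\ref{mdef}), for the following reasons.

Graph B diverges logarithmically when $t_1,t_2\to0$ or $t_2,t_3\to0$. In both
limits it collapses to a single loop of duration $T$, with corrections that
vanish as a positive power of the small times.

Graph A diverges as $\int dq\,q^{-2+\ep/2}$, so the pole comes from the term of
order $q$ in $m$. Now $(8\pi q)^{1/2}G_q^2$ equals $G_{q/2}$ plus a kernel
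confined to within $\sqrt q$ of the wall. The first part gives exactly
$\sigma T^{1-\ep}$. In the second part we expand the two adjoining propagators
about the wall. They are both even or both odd in the depth, so this part
contains a term $q^{1/2}$ (for $\sigma=1$ only) and next a term $q^{3/2}$. The
range $a\lesssim q$, where the expansion fails, contributes $o(q)$. The
$q^{1/2}$ term shifts the special point and gives no pole.

We conclude that
\begin{equation}
S_2(0)\simeq\sigma P+J_\sigma,\qquad P=\av{T^{1-\ep}},\qquad
J_\sigma=\av{m-\sigma T}\big|_{\ep=0},\label{S20}
\end{equation}
where $\int dq\,q^{-3/2}$ is taken as a finite part (f.p.).

The integral $P$ is elementary. For graph A, $U=q(4-q)$ and $T=2-q/2$, so
\[
P_{\rm A}=\int_0^1dq\,(1-q)\,q^{-2+\ep/2}(1-q/4)^{-1-\ep/2}
\simeq-\frac3{2\ep}-\frac34-\frac34L .
\]
For graph B, set $q=1$ and $\xi_j=1+t_j$. Then $U=4\xi_1\xi_3-1$ and
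$T=2(\xi_1+\xi_3-1)$. With an error $O(\ep)$ we may replace $T^{1-\ep}$ by
$(2\xi_1)^{1-\ep}+(2\xi_3)^{1-\ep}-2$. The first two terms give $4/\ep+2+2L$
each, and the third gives $-8L$. Thus
\begin{equation}
P\simeq\frac{13}{2\ep}+\frac{13}4-\frac{19}4L .\label{P}
\end{equation}
The same variables give, at $\ep=0$,
\begin{equation}
X\equiv\av{4R-T}=-\frac1{24}+\Big(\frac23-4L\Big),\qquad
\av q_{\rm B}=4L,\qquad
\av{\sqrt U}=-2\sqrt3+\frac{8\pi}3 .\label{X}
\end{equation}
In the two sums, the first term comes from graph A.

\subsection{Integration over the depths}

We next find $m$ at $\ep=0$. Unfolding the images gives
\begin{equation}
m=4\pi\sqrt U\sum_{\eta,\eta'=\pm}\fp\int_{\mathbb R^3}d^3x\;|x_1|\,
\big(\eta\eta'\,{\rm sgn}\,x_2x_3\big)^{(1-\sigma)/2}\,\Omega_{\eta\eta'},
\end{equation}
where the finite part refers to a cutoff on $|x_1|$, and
\[
\Omega_{\eta\eta'}=G^0_a(x_1-x_2)G^0_{a'}(x_1-x_3)
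G^0_q(x_2-\eta x_3)G^0_r(x_2-\eta'x_3)
\equiv\frac{e^{-x\cdot\Lambda x/4}}{(4\pi)^2\sqrt N}.
\]
Write $N\det\Lambda=4W$, and let $C$ be $N$ times the adjugate of $\Lambda$. For
$(\eta,\eta')=(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$ one has $W=0$, $q+r$, $p+q$,
$p+r$ and $C_{11}=U$, $U$, $V$, $V$. In all cases $C_{22}=C_{33}=U$ and
$C_{12}=qr+a'(q+r)+a(\eta r+\eta'q)$, while $C_{13}$ follows from
$a\leftrightarrow a'$. When $W\ne0$ we integrate by parts using
$x_1\Omega=-(2W)^{-1}\sum_jC_{1j}\partial_j\Omega$.

For $\sigma=1$ each such term gives $\sqrt{UC_{11}}/W$, and the $(+,+)$ term has
zero finite part. Hence
\begin{equation}
m_+=\frac U{q+r}+\sqrt{UV}\Big(\frac1{p+q}+\frac1{p+r}\Big).\label{mplus}
\end{equation}

For $\sigma=-1$ we use two standard averages. If $z$ and $z'$ are centered
Gaussian variables with correlation coefficient $\sin\theta$, then
\[
\langle{\rm sgn}\,zz'\rangle=\frac{2\theta}\pi,\qquad
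\langle z|z|\,{\rm sgn}\,z'\rangle
=\frac2\pi\langle z^2\rangle(\theta+\sin\theta\cos\theta).
\]
A term with $W\ne0$ therefore contributes
$\eta\eta'W^{-1}\sum_jC_{1j}\sqrt{U/C_{jj}}\;\theta_j$ to $\pi m/2$. Here
$\sin\theta_j=-\Lambda_{kl}/\sqrt{\Lambda_{kk}\Lambda_{ll}}$, with $j,k,l$
distinct. Define
\begin{equation}
\tan\alpha=\sqrt{\frac{aqr}{a'U}},\qquad
\tan\alpha'=\sqrt{\frac{a'qr}{aU}},\qquad
\tan\delta=(r-q)\sqrt{\frac{aa'}{qrV}},
\end{equation}
together with $\lambda=\alpha'+\alpha$ and $\mu=\alpha'-\alpha$. Then
$\theta_2=\alpha$ and $\theta_3=\alpha'$. For $(-,-)$, $(+,-)$, $(-,+)$ we have
$\theta_1=\lambda-\pi/2$, $\delta$, $-\delta$.

In the $(+,+)$ term, $4\pi\sqrt U\,\Omega$ is a normalized Gaussian density for
$z_j=x_j-x_1$. The sign factor is negative only when $-x_1$ lies between $z_2$
and $z_3$. This term thus contributes
$-\langle(z_2|z_2|-z_3|z_3|)\,{\rm sgn}(z_2-z_3)\rangle$ to $m$. One finds
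$\langle z_2^2\rangle=2a[1-a(q+r)/U]$, and the correlation coefficient of $z_2$
with $z_2-z_3$ is $\sin\alpha$. The corresponding values for $z_3$ follow from
$a\leftrightarrow a'$. Adding the four terms, we obtain
\begin{gather}
\frac\pi2m_-=-2\sqrt{\frac NU}-\frac\pi2\frac U{q+r}+\lambda P_\lambda+\mu P_\mu
-\delta\sqrt{UV}\Big(\frac1{p+q}-\frac1{p+r}\Big),\label{mminus}\\
P_\lambda=\frac{2qr}{q+r}-q-r+\frac{(a^2+a'^2)(q+r)}U,\qquad
P_\mu=(a'-a)\Big(\frac q{p+q}+\frac r{p+r}-1-\frac{qr}U\Big).\nonumber
\end{gather}

\subsection{Density exponents}

Let $g_k=u^2\Gamma(1+\ep/2)(k/2)^{-\ep}/[4(4\pi)^{d/2}]$. In the bulk, the same
graphs give
\[
\frac1{k^2\chi(k)}\simeq1-\frac{g_k}{\ep(2-\ep)}
+\frac{g_k^2\,\av{(4R)^{1-\ep}}}{4\ep(1-\ep)},\qquad
\av{(4R)^{1-\ep}}\simeq P+X .
\]
In terms of $h=g_k/(2-\ep)$, the logarithmic derivative is
\begin{equation}
\zeta(k)\simeq h-h^2\Big(\frac{12}\ep+\frac{31}4-\frac{35}2L\Big).\label{zeta}
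\end{equation}
For the wall we put $h=gx^\ep/[2(1-\ep)]$. Equations~(\ref{rec0}), (\ref{beff}),
(\ref{S1}), (\ref{S20}) and (\ref{P}) yield
\begin{equation}
b_\sigma(x)\simeq-2\sigma h+h^2\Big(\frac{24\sigma}\ep+4+14\sigma-19\sigma L
-(4+2\sigma)\ln2+4J_\sigma\Big).
\end{equation}
As explained in Section~\ref{extract}, we may identify the two variables $h$.
The poles then cancel, leaving
\begin{equation}
b_\sigma=-2\sigma\zeta+\Big(4-\tfrac32\sigma+16\sigma L-(4+2\sigma)\ln2
+4J_\sigma\Big)\zeta^2+O(\ep^3).\label{bsigma}
\end{equation}

\subsection{Crossover exponent}\label{cross}

Consider first $S_2(1)$. In Eq.~(\ref{mdef}) the weight $x_1^{1-2\ep}$ is now
replaced by $x_1x_4^{-2\ep}$, and the cutoff acts on $x_4$. At $\ep=0$ only the
cutoff has changed, which adds the bulk average
$\langle(x_1-x_4)^2\rangle=2R$ to $m$.

For a single loop with two equal lines, the new moment is $T^{1-\ep}$ times
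$-S_1(1)$ evaluated with $\ep\to2\ep$. The loop left by graph A has lines that
differ by $q/2$. The moment is symmetric in these lines, so the difference
matters only at order $q^2$. The subtraction of Section~\ref{twoloop} therefore
gives
\begin{equation}
S_2(1)\simeq(1+2\ep\ln2)\big(\sigma+\tfrac12+\tfrac\ep2\big)P
+J_\sigma+\tfrac12X .\label{S21}
\end{equation}

Now take $\sigma=1$. The change of the propagator with $\Delta_s$ is
\begin{equation}
\partial_{\Delta_s}G_t(x,x')=-\int_0^tdt'\,G_{t'}(x,0)G_{t-t'}(0,x')
=-{\rm erfc}\,\frac{x+x'}{2\sqrt t}.\label{dG}
\end{equation}
It follows that $S_1^c(0)=4/(1-\ep)$. The function $S_1^c$ is regular at
$\rho=\ep=0$, and the symmetry of the kernel implies
$S_1^c(\rho)=S_1^c(-\rho-\ep)$. Hence $S_1^c(\ep)=S_1^c(0)+O(\ep^2)$.

At two loops $S_2^c(0)\simeq\av{m^c}$, where
$m^c=2\Gamma(1-\ep)^{-1}\int_0^\infty dx\,x^{-2\ep}\partial_{\Delta_s}f$. At
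$\ep=0$ the $x$ integral fuses the lines $a$ and $a'$. By Eq.~(\ref{dG}), the
derivative then pins a point of one of the three lines $p,q,r$ to the wall.
Since $f(0)=\sum_{\eta,\eta'}\sqrt{U/C_{11}}=2+2\sqrt{U/V}$, the line $p$
contributes
\[
-2\int_0^pda\,f(0)=-4\big[p+\sqrt U\arctan(p/\sqrt U)\big].
\]
The three arctangents add up to $\pi/2$, because $pq+qr+rp=U$. Thus
\begin{equation}
m^c\big|_{\ep=0}=-4(p+q+r)-2\pi\sqrt U .
\end{equation}

A single loop has $m^c=-4T^{1-\ep}/(1-2\ep)$. In graph B, $p+q+r-T=q$ is
integrable. In graph A, $p+q+r-T=3q/2$ gives a further pole, which renormalizes
$\Delta_s$. This term comes from the part of the inner loop that is confined to
the wall. By the boundary condition, its depth profile is proportional to
$G_a(x,0)G_{a'}(0,x)$. Integration over $a$ turns this into the one-loop profile
(\ref{dG}), so it carries the same factor $T^{-\ep}/(1-2\ep)$. Using
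$\av{\frac32qT^{-\ep}}_{\rm A}\simeq\frac34(2/\ep-1+L)$, we find
\begin{align}
S_2^c(0)&\simeq-\frac4{1-2\ep}\Big(P+\av{\tfrac32qT^{-\ep}}_{\rm A}\Big)
-4\av q_{\rm B}-2\pi\av{\sqrt U}\nonumber\\
&\simeq-\frac{32}\ep-74-\frac{16\pi^2}3+4\sqrt3\,\pi .
\end{align}

We can now solve Eq.~(\ref{rec1}). The first line gives
$\ep e_1\simeq-\frac52(1+\frac\ep2-\frac35\ep\ln2)$. The right side of the
second line is
\[
-\frac{85}{4\ep}-\frac{1077}{16}-\frac{73}8L+24\ln2+J_+
-\frac{16\pi^2}3+4\sqrt3\,\pi .
\]
With $h=-\ep e_1gx^\ep/5$ this leads to
\[
b_c(x)\simeq1-5h+h^2\Big(\frac{60}\ep+\frac{57}4+\frac{73}2L+6\ln2-4J_+
+\frac{64\pi^2}3-16\sqrt3\,\pi\Big).
\]
The pole again cancels against Eq.~(\ref{zeta}). Subtracting $b_+$, we obtain
\begin{equation}
\frac{\phi_1}{\nu_\perp}=1-3\zeta+\Big(108L+12\ln2-27-8J_+
+\frac{64\pi^2}3-16\sqrt3\,\pi\Big)\zeta^2+O(\ep^3).\label{yc}
\end{equation}

\section{Exact Results for the Surface Integrals}\label{exact}

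It remains to evaluate $J_\pm$. We write $K,E$ for the complete elliptic
integrals of modulus $1/2$, and $K',E'$ for those of modulus $\sqrt3/2$.

For graph B we set $q=1$, so that $dt_1dt_3=dp\,dr/4$ with $p,r>1$. Introduce
\begin{equation}
n=p+1,\qquad s=2\sqrt{aa'}=\sqrt{p^2-1},\qquad \ka=r/U,\qquad w=\sqrt{V/U}.
\end{equation}
Then $dr/U^2=d\ka/p$ at fixed $p$, and
\[
U=\frac p{1-n\ka},\quad \frac{1+r}U=\frac{1-\ka}p,\quad \frac{p+r}U=1-p\ka,\quad
w^2=1+\frac{s^2(1-n\ka)}p .
\]
Also $p^2w^2-1=s^2n(1-p\ka)$. The domain $\mathcal D$ is $p>1$,
$1/(2p+1)<\ka<1/n$. We shall use Stokes' theorem on $\mathcal D$, together with
the elementary integral
\begin{equation}
\int_{\mathcal D}dp\,d\ka\,\Big(\frac1n+\frac\ka{1-\ka}\Big)=1-2L .\label{elem}
\end{equation}
The lower edge of $\mathcal D$ is $t_3=0$, where graphs A and B coincide. Unless
stated otherwise, single integrals over $p$ run from $1$ to $\infty$ along this
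edge. There $U=2p+1$ and $w=y/U$, with $y=\sqrt{p(p+2)U}$.

\subsection{Special transition}

For graph A we keep $t_1+t_2+t_3=1$. Then $m_+-T=\sqrt{UV}$, where $V=v(4-v)$
and $v=2t_1+q$. An integration by parts in $q$, followed by the substitution
$q=2/n$, gives
\begin{align}
J_+^{\rm A}&=4\;\fp\int_0^1\frac{dq}{[q(4-q)]^{3/2}}\int_q^{2-q}dv\,\sqrt{v(4-v)}
\nonumber\\
&=\int_0^1dq\,(q-2)\bigg(1+\sqrt{\frac{4-q^2}{q(4-q)}}\bigg)
=-\frac32-4\int\frac{pw}{n^3}\,dp .
\end{align}
For graph B, Eqs.~(\ref{mplus}) and (\ref{elem}) give
\[
\tfrac14J_+^{\rm B}=1-2L+\int_{\mathcal D}dp\,d\ka\,
\Big(\frac{w-1}{n(1-n\ka)}+\frac w{p(1-p\ka)}\Big).
\]
The integrand is the exterior derivative of
\[
\Theta_+=\frac{2w\,dw}{n(w+1)}+\frac{w^2-1}{p^2w^2-1}\,d(pw).
\]
This form vanishes along the edges $p=1$ and $\ka=1/n$, where $w=1$. Its integral
along an edge at large $p$ tends to zero. Only the lower edge remains, so
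\begin{equation}
\tfrac14J_+=\frac58-2L+\int dp\,
\Big(\frac{2(w-1)(p^2+p+1)}{ns^2U}+\frac{3p}{Uy}-\frac{pw}{n^3}\Big).
\end{equation}
The last integrand equals $\Phi'(p)+(15/U-3)/(4y)$, where
\[
\Phi=\frac y{2n^2}+\frac{3y}{2n}-\frac{3y}U+\frac1n+\ln\frac{w-1}{w+1}
-\frac12\ln\frac{pw-1}{pw+1}-\frac12\ln\frac{(p-1)n^3}{U^4}.
\]
One finds $\Phi(\infty)-\Phi(1)=5\ln2-\frac32\ln3-\frac18$. The substitution
$p=2\cot^2\varphi$ brings the rest to Legendre form with modulus $\sqrt3/2$. The
endpoint $\sin^2\varphi=2/3$ bisects the quarter period, whence $\int dp/y=K'/2$
and $\int dp/(Uy)=(4E'-K'-2)/6$. Therefore
\begin{equation}
J_+=10E'-4K'-3+4\ln2+2\ln3 .\label{Jplus}
\end{equation}

\subsection{Ordinary transition}

\subsubsection{Graph A}

Set $q=r=1$ and $\ell=a'-a$. Then $1<\ell<p$, $dt_1dt_3=dp\,d\ell/4$, $U=2p+1$
and $s=\sqrt{p^2-\ell^2}$. The angles obey $\tan\lambda=\sqrt U/s$ and
$\tan\mu=\ell\sqrt U/(ns)$, so that
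$\partial_\ell\lambda/\ell=\partial_\ell\mu/n=\sqrt U/[s(n^2-\ell^2)]$.
Equation~(\ref{mminus}) becomes
\[
\frac\pi2(m_-+T)=-\frac s{\sqrt U}+\lambda\,\frac{p^2+\ell^2-U}U
-\mu\,\frac{2\ell p^2}{nU}=\partial_\ell\mathcal A,
\]
with
\begin{equation}
\mathcal A(\ell)=\frac\lambda U\Big((p^2-U)\ell+\frac{\ell^3}3\Big)
-\frac\mu U\Big(\frac{p^2\ell^2}n+\frac{n^3}3-nU\Big)
+\frac2{3\sqrt U}\Big(U\arccos\frac\ell p-\ell s\Big).
\end{equation}
At $\ell=p$ both angles equal $\pi/2$, and
$\mathcal A(p)=\frac\pi2(\frac53-\frac1n)/U$. Hence
\begin{equation}
\frac\pi8J_-^{\rm A}=\frac\pi4\Big(\frac{35}{108}-L\Big)
-\int\frac{\mathcal A(1)}{2U^2}\,dp .\label{JA}
\end{equation}

\subsubsection{Graph B}

By Eqs.~(\ref{mminus}) and (\ref{elem}),
$\frac\pi8J_-^{\rm B}=\frac\pi2(2L-1)+\int_{\mathcal D}Q\,dp\,d\ka$, where
\begin{align}
Q={}&\lambda\Big(\frac{2\ka}{1-\ka}+\frac{(p^2+1)(1-\ka)}{2p^2}-\frac1{pn}\Big)
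+\mu\Big(\frac{\ka^2}{1-p\ka}-\frac1n\Big)\nonumber\\
&-\frac{\lambda+w\delta-\pi/2}{n(1-n\ka)}+\frac{w\delta}{p(1-p\ka)}
-\frac{s\sqrt\ka}p .
\end{align}
We claim that $Q\,dp\wedge d\ka=d\Theta_-$, where $\Theta_-=\Theta_0-\Psi\,dp$ and
\begin{align}
\Theta_0&=-2p\lambda\,d\ln(1-\ka)-\frac{\lambda+w\delta-\pi/2}n\,d\ln(1-n\ka)
+\frac{\mu+pw\delta}{2p^2}\,d\ln(1-p\ka),\nonumber\\
\Psi&=\lambda F_\lambda+\mu F_\mu+w\delta F_\delta+s\sqrt\ka\,F_0,\nonumber\\
F_\lambda&=\frac3{s^2}-\frac{(1-\ka)^2}{4p^2}-\frac{(1+\ka)(5+\ka)}4-\frac\ka{pn},
\qquad F_\delta=-\frac{p+3}{2pn^2},\\
F_\mu&=\frac{1-2\ka}{2p^2}-\frac{\ka^2}{2p}-\frac3{2(p-1)}+\frac{1-\ka}n
+\frac1{n^2},\qquad F_0=\frac{5-\ka}{2p}+\frac1{p^2}.\nonumber
\end{align}

To verify this, put $D=p^2(1+\ka)^2-(1-\ka)^2$ and $B=(2p+1)\ka-1$. The angles
are given by
\[
\tan\lambda=\frac{2p\sqrt\ka}{s(1-\ka)},\qquad
\tan\mu=\frac{2\sqrt\ka}{s(1+\ka)},\qquad \sin\delta=\frac{sB}{\sqrt D}.
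\]
Their differentials are
\begin{align*}
s\sqrt\ka D\,d\lambda&=s^2p(1+\ka)\,d\ka-2\ka(1-\ka)\,dp,\\
s\sqrt\ka D\,d\mu&=s^2(1-\ka)\,d\ka-2p\ka(1+\ka)\,dp,\\
s\sqrt\ka D\,w\,d\delta&=s^2[pn(1+\ka)-1+\ka]\,d\ka+\ka(s^2D/p+2B)\,dp .
\end{align*}
Let $\partial_{(n)}=n\partial_p-\ka\partial_\ka$,
$\partial_{(p)}=p\partial_p-\ka\partial_\ka$ and $H=p^2+1+s^2\ka$. The
combinations that occur in $d\Theta_0$ factorize:
\begin{align*}
\partial_{(n)}\lambda+w\,\partial_{(n)}\delta
&=-\frac{\sqrt\ka}{sD}(1-n\ka)(4n+s^2H/p),\\
\partial_{(p)}\mu+pw\,\partial_{(p)}\delta
&=-\frac{\sqrt\ka}{sD}(1-p\ka)(4p^2+s^2H).
\end{align*}
With $Z=4p+2+(p-1)^2H/(2p^2)$, the coefficient of $dp\wedge d\ka$ in $d\Theta_0$
is then
\[
\frac{2\lambda}{1-\ka}-\frac{\lambda+w\delta-\pi/2}{n(1-n\ka)}
+\frac{\mu+pw\delta}{p^2(1-p\ka)}-\delta F_\delta\,\partial_\ka w
-\frac{\sqrt\ka\,Z}{sD}.
\]
Adding $\partial_\ka\Psi$ reproduces the terms of $Q$ that contain angles. The
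algebraic terms agree because
\[
p(1+\ka)(F_\lambda+nF_\delta)+(1-\ka)(F_\mu-F_\delta)
+\frac D2\Big(F_0+\frac\ka p\Big)=\frac{\ka Z}{s^2},
\]
which is an identity between polynomials in $\ka$. This proves the claim.

We now integrate $\Theta_-$ counterclockwise around $\mathcal D$.

(i) An edge at large $p$ contributes $O(p^{-1/2}\ln p)$.

(ii) At $p=1$ we have $\lambda=\mu=\pi/2$ and $\delta=0$. The contribution is
$-3\pi L/4$.

(iii) On the upper edge $w=1$ and $\lambda+\delta=\pi/2$, so the second term of
$\Theta_0$ drops out. With $v=\sqrt{p-1}$, one has $\lambda=\arctan(2/v)$ and
$\lambda-\mu=2\arctan v-2\arctan(v/2)$. The contribution is
\[
\int_1^\infty dp\,\Big[(\lambda-\mu)\Big(\frac3{2v^2}-\frac1n-\frac1{2n^2}\Big)
+\Big(vF_0-\frac54\lambda\Big)-\frac\pi{2pn^2}\Big]_{\ka=1/n}.
\]
The five terms give, in order, $3\pi\ln2$, $-\pi\ln2$, $\pi/\sqrt2-3\pi/4$,
$\pi-\pi/\sqrt2$ and $\pi/4-\frac\pi2\ln2$. Their sum is $\frac\pi2(1+3\ln2)$.

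(iv) On the lower edge $\delta=0$, and
\begin{align*}
\frac{\Theta_-}{dp}={}&\lambda\Big(\frac54-\frac3{s^2}-\frac1{2U}+\frac5{4U^2}\Big)
+\mu\Big(\frac3{s^2}+\frac1U-\frac1{U^2}-\frac1{n^2}\Big)\\
&-\frac s{\sqrt U}\Big(\frac2p+\frac1{p^2}+\frac1U\Big)+\frac\pi{2npU}.
\end{align*}
The last term integrates to $\frac\pi2\ln\frac98$.

Combining these with Eq.~(\ref{JA}), we have
\begin{equation}
\frac\pi8J_-=\pi\ln3+\frac{35\pi}{432}+I_1+I_2,\label{Jsum}
\end{equation}
where
\begin{align}
I_1=\int dp\,\Big[&\frac{3(\mu-\lambda)}{s^2}-\frac{5\lambda}{8U}
+\frac{29\mu}{16U}-\frac\mu{2n}\Big],\\
I_2=\int dp\,\Big[&\lambda\Big(\frac54+\frac2{U^2}-\frac7{24U^3}\Big)
+\mu\Big(\frac1{48}-\frac{31}{16U^2}+\frac{13}{48U^3}-\frac1{n^2}\Big)\nonumber\\
&-\frac s{\sqrt U}\Big(\frac2p+\frac1{p^2}+\frac1U-\frac1{3U^2}\Big)
-\frac{\arccos(1/p)}{3U^{3/2}}\Big].
\end{align}

\subsubsection{The remaining integrals}

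Write $\lambda=(\alpha_1+\alpha_2)/2$, $\mu=(3\alpha_1-\alpha_2)/2$ and
$Y=s\sqrt U$. On the lower edge,
\begin{equation}
\tan\alpha_1=\frac nY,\quad \tan\alpha_2=\frac{3n}Y,\qquad
d\alpha_1=-\frac{(p+2)\,dp}{2pY},\quad d\alpha_2=-\frac{3p\,dp}{2(p+2)Y}.
\label{angles}
\end{equation}
Both angles decrease from $\pi/2$ to $0$. Let $\langle\cdot\rangle_j$ denote the
uniform average over $\alpha_j$. Integration by parts gives
$\int\alpha_j\,d\ln F=\frac\pi2[\langle\ln F\rangle_j-\ln F(1)]$.

The averages needed for $I_1$ are Mahler measures. Let $\mathcal M(c)$ be the
mean of $\ln|c+2\cos\theta+2\cos\theta'|$ over both angles. This is also the
mean of $\ln|c+4\sin\theta\cos\theta'|$. By Jensen's formula it equals the mean
over $0<\theta<\pi/2$ of ${\rm arcosh}[c/(4\sin\theta)]$ when $c>4$, and of
${\rm arsinh}[|c|/(4\sin\theta)]$ when $c$ is imaginary. From
Eq.~(\ref{angles}),
\[
\sinh\big(\tfrac12\ln n\big)=\frac{\sqrt2}{4\sin\alpha_1},\qquad
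\cosh\big(\tfrac12\ln n\big)=\frac{3\sqrt2}{4\sin\alpha_2}.
\]
Thus $\langle\ln n\rangle_1=2\mathcal M(i\sqrt2)$ and
$\langle\ln n\rangle_2=2\mathcal M(3\sqrt2)$. Lal\'\i n and Rogers \cite{lr}
proved that
\begin{equation}
\mathcal M(i\sqrt2)=\tfrac32M,\qquad \mathcal M(3\sqrt2)=\tfrac52M,\qquad
M\equiv\mathcal M(2).
\end{equation}
Using a result of Rodriguez-Villegas, they also identified $M$ with the
derivative at $0$ of the $L$-function of an elliptic curve of conductor 24.

The involution $p-1\to3/(p-1)$ exchanges $\alpha_1$ with $\pi/2-\alpha_2$, and
$n$ with $U/(p-1)$. Moreover $\langle\ln\tan\alpha_j\rangle_j=0$. These facts fix
the other averages:
\[
\begin{array}{c|ccc}
 &\ln n&\ln U&\ln(p-1)\\ \hline
\langle\cdot\rangle_1&3M&4M&-M\\
\langle\cdot\rangle_2&5M&4M+\ln3&M+\ln3
\end{array}
\]
In the first term of $I_1$ there is no boundary contribution, since
$\mu-\lambda=O(s)$ as $p\to1$. The four terms give
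\begin{align}
\frac2\pi I_1&=-\tfrac32\ln3-\tfrac5{16}\big(4M-\tfrac12\ln3\big)
+\tfrac{29}{32}\big(4M-\tfrac32\ln3\big)-\tfrac12(2M-\ln2)\nonumber\\
&=\tfrac{11}8M-\tfrac{173}{64}\ln3+\tfrac12\ln2 .\label{I1}
\end{align}

In $I_2$ we integrate by parts. For the coefficients of $\lambda$, $\mu$ and
$\arccos(1/p)$ we take the primitives
\[
\frac{5U}8-\frac1U+\frac7{96U^2},\qquad
\frac U{96}+\frac{31}{32U}-\frac{13}{192U^2}+\frac1n,\qquad \frac1{3\sqrt U}.
\]
The boundary terms at infinity are half-integer powers of the cutoff and cancel
the divergence of the remaining integral. We get
\[
I_2=-\frac{4141\pi}{3456}+\fp\int\frac{dp}Y\Big(-\frac{5U}8-\frac{29}{48}
-\frac{17}{96U}-\frac3{16U^2}+\frac{561}{128p}+\frac{33}{128(p+2)}
+\frac1{p^2}\Big).
\]
The required values of $\fp\int F\,dp/Y$ are
\[
\begin{array}{c|ccccccc}
F&U&1&U^{-1}&U^{-2}&p^{-1}&(p+2)^{-1}&p^{-2}\\ \hline
\rule{0pt}{14pt}
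&3K-4E&K&\frac43E-K&\frac{15K-16E}{27}&\frac{\pi-K}2&\frac K2-\frac\pi6&
2E-\frac{K+\pi}2
\end{array}
\]
The first four follow from the substitution $n=2/\sin^2\varphi$. The next two
follow by integrating Eq.~(\ref{angles}), and the last from
$d(Y/p)=(p+p^{-1}+p^{-2})\,dp/Y$. Hence
\begin{equation}
I_2=\frac{35}8E-\frac{159}{32}K+\Big(\frac{211}{128}-\frac{4141}{3456}\Big)\pi .
\label{I2}
\end{equation}
Inserting Eqs.~(\ref{I1}) and (\ref{I2}) into Eq.~(\ref{Jsum}), we arrive at
\begin{equation}
J_-=\frac{140E-159K}{4\pi}+\frac{11}2M+\frac{17}4+2\ln2-\frac{45}{16}\ln3 .
\label{Jminus}
\end{equation}

\section{Exponent Values}\label{values}

\subsection{Closed forms}

Equations~(\ref{bminus}), (\ref{bplus}), (\ref{bsigma}) and (\ref{yc}) now give,
up to terms of order $\ep^3$,
\begin{equation}
\boxed{\begin{aligned}
\beta_1^{\rm O}&=\beta+\nu_\perp\,(1-\zeta-A_{\rm O}\zeta^2),\\
\beta_1^{\rm Sp}&=\beta+\nu_\perp\,(-2\zeta+A_{\rm Sp}\zeta^2),\\
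\phi_1&=\nu_\perp\,(1-3\zeta+A_\phi\zeta^2),
\end{aligned}}\label{final}
\end{equation}
where, by Eqs.~(\ref{Jplus}) and (\ref{Jminus}),
\begin{align}
A_{\rm O}&=\frac{45}2-26\ln2+\frac{19}4\ln3+22M+\frac{140E-159K}\pi
&&\approx1.0250,\nonumber\\
A_{\rm Sp}&=-\frac{19}2+42\ln2-8\ln3+40E'-16K'&&\approx24.7613,\label{consts}\\
A_\phi&=-3+196\ln2-124\ln3-80E'+32K'+\frac{64\pi^2}3-16\sqrt3\,\pi
&&\approx92.2421 .\nonumber
\end{align}
The decimals use the standard values $K=1.6857504$, $E=1.4674622$,
$K'=2.1565156$, $E'=1.2110560$ and
\[
M=\frac12\sum_{j\ge0}\binom{2j}j^2\frac{64^{-j}}{2j+1}\approx0.5114241 .
\]
Substitution of the bulk exponents (\ref{bulk}) yields Eq.~(\ref{main}).

For a seed at the wall, the survival, lifetime and mass exponents of the
ordinary transition follow from the usual scaling relations \cite{review}:
\begin{align}
\delta_1&=\beta_1^{\rm O}/\nu_\parallel
=\tfrac32-\tfrac{13}{48}\ep-0.02939\,\ep^2+O(\ep^3),\nonumber\\
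\tau_1&=\nu_\parallel-\beta_1^{\rm O}
=-\tfrac12+\tfrac{11}{48}\ep+0.04077\,\ep^2+O(\ep^3),\\
\gamma_1&=\gamma+\beta-\beta_1^{\rm O}
=\tfrac12+\tfrac7{48}\ep+0.07394\,\ep^2+O(\ep^3).\nonumber
\end{align}
A negative $\tau_1$ means that the mean lifetime stays finite.

\subsection{Checks}

The terms of order $\ep$ agree with Ref.~\cite{jss}, and the poles cancel in all
three exponents. Three further checks involve the finite two-loop terms.

First, remove the wall and keep a defect term $2\Delta_s\bar\phi\phi$ on the
plane $x=0$. Bulk scaling then requires $b_c=1/\nu_\perp-1$. The calculation of
Section~\ref{cross} applies with $\sigma=J_\sigma=0$, $S_1^c(0)=2/(1-\ep)$ and
$m^c=-2(p+q+r)$, so that $S_2^c(0)\simeq-16/\ep-37$. It gives
\[
b_c=1-3\zeta+(70L-11)\zeta^2=1-\frac\ep4+\frac{34L-71}{1152}\ep^2+O(\ep^3),
\]
in agreement with the known two-loop value of $\nu_\perp$.

Second, Eq.~(\ref{dyson}) has for either $\sigma$ a solution that starts as $x$.
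It follows from Eqs.~(\ref{rec1}), (\ref{S1}) and (\ref{S21}) with the $S^c_j$
omitted, and its exponent comes out as $1+\zeta-b_\sigma$ through order $\ep^2$.
For $\sigma=-1$ this solution is the coefficient of $\partial_x\phi|_s$ in the
boundary operator expansion. Its exponent must therefore be
$(\beta_1^{\rm O}-\beta)/\nu_\perp$, which confirms Eq.~(\ref{bminus}).

Third, at $a=0$ the moments $m_\pm$ must be symmetric in $p,q,r$. This is clear
for Eq.~(\ref{mplus}), and Eq.~(\ref{mminus}) reduces to
\[
m_-=\frac{pq}{p+q}+\frac{qr}{q+r}+\frac{rp}{r+p}-p-q-r-\frac{2pqr}U .
\]

\subsection{Comparison with numerical work}

Table~\ref{tab} compares the truncated series with published estimates. In every
case where an estimate is available, the two-loop value is closer to it than the
one-loop value. In $d=2$ all four two-loop values lie within twice the quoted
error. No resummation has been applied, and the very close agreement of
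$\delta_1$ in $d=1$ should be regarded as accidental.

\begin{table}[htbp]
\centering
\caption{Exponents at the ordinary transition. The numerical values are taken
from, or formed from, the series and Monte-Carlo estimates collected in
Ref.~\cite{review}.}\label{tab}
\medskip
\begin{tabular}{ll|llll}
 & & $\beta_1^{\rm O}$ & $\delta_1$ & $\gamma_1$ &
 $(\beta_1^{\rm O}-\beta)/\nu_\perp$\\ \hline
$d=3$ & one loop  & 1.354 & 1.229 & 0.646 & 0.917\\
      & two loops & 1.336 & 1.200 & 0.720 & 0.871\\ \hline
$d=2$ & one loop  & 1.208 & 0.958 & 0.792 & 0.833\\
      & two loops & 1.135 & 0.841 & 1.087 & 0.649\\
      & numerical & 1.07(5) & 0.82(4) & 1.05(2) & 0.66(7)\\ \hline
$d=1$ & one loop  & 1.063 & 0.688 & 0.938 & 0.750\\
      & two loops & 0.897 & 0.423 & 1.603 & 0.336\\
      & numerical & 0.73371(2) & 0.42317(2) & 1.82051(1) & 0.41685(2)
\end{tabular}
\end{table}

At the special transition the second-order term of $\phi_1$ is large, and the
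truncated series is not a reliable estimate even for $d=3$. The equilibrium
crossover exponent presents the same difficulty \cite{shpot}.

\section{Summary}\label{summary}

We have obtained the independent exponents of the ordinary and special
transitions of DP to order $\ep^2$. Solving the static Dyson equation by powers
reduces each two-loop graph to a double integral. These integrals localize on
the configurations in which two vertices are simultaneous, and the elliptic
constants arise there. Several questions remain open.

\medskip\noindent
1. Our result does not explain why $\tau_1$ is so close to unity in
$d=1$ \cite{essam,jensen}. The two-loop term raises the truncated value from
$0.19$ to $0.55$, and $\ep=3$ is too large for a conclusion.

\medskip\noindent
2. We know of no simulations of the ordinary transition in $d=3$, or of the
special transition. Combining the last column of Table~\ref{tab} with the bulk
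estimates $\beta=0.805$ and $\nu_\perp=0.581$ \cite{review} suggests
$\beta_1^{\rm O}\approx1.31$ in $d=3$.

\medskip\noindent
3. A wedge is also scale invariant. The same method may therefore give
fluctuation corrections to the edge exponents of Ref.~\cite{edge}.

\end{document}
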